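\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\hsex}{h_{\mathrm{sex}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bary}{bar}

\title{The descriptive complexity of symbolic extensions of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $C^1$ interval maps which admit a symbolic extension form a complete analytic set, and that symbolic extension entropy is not a Borel function of a $C^r$ map for any finite $r$. The same construction shows that every countable ordinal is the order of accumulation of entropy of a $C^r$ map. These results hold on every compact manifold of positive dimension, and they fail for $r=\infty$.
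\end{abstract}

\maketitle

\section{Introduction}

The theory of symbolic extensions grew out of M.~Boyle's discovery that a dynamical system of finite entropy need not be a factor of a subshift (see \cite{BFF}). Its basic invariant is the \emph{symbolic extension entropy} $\hsex(f)$. This is the infimum of the entropies of the subshifts that have $f$ as a factor, and it is infinite if there are none. The central theorem, due to Boyle and Downarowicz \cite{BD}, has the following form:

\begin{quote}
A system $f$ of finite entropy determines an increasing transfinite sequence of functions $u_\alpha$ on its invariant measures. The sequence stabilizes at a countable ordinal $\alpha_0(f)$, the \emph{order of accumulation of entropy}, and $\hsex(f)$ is the supremum of $h+u_{\alpha_0(f)}$, where $h$ is the entropy function.
\end{quote}

\noindent
One would like to know whether the transfinite recursion can be avoided, at least for smooth maps. A formula for $\hsex$ built from countably many limits, like the usual formula for the topological entropy $\htop$, would make $\hsex$ a Borel function of the map. For $C^\infty$ maps there is such a formula: results of Buzzi \cite{Buzzi} and of Boyle, Fiebig and Fiebig \cite{BFF} give $\hsex=\htop$ and $\alpha_0=0$. We show that no finite degree of smoothness is enough.

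Let $M$ be a compact smooth manifold of positive dimension, possibly with boundary, and let $C^r(M)$ be the Polish space of its $C^r$ self-maps.

\begin{theorem}\label{T.complexity}
The following sets are complete analytic:
\begin{itemize}
\item[(i)] the set of $f\in C^1(M)$ which admit a symbolic extension;
\item[(ii)] the set of $f\in C^r(M)$ with $\hsex(f)\le 6$, for each integer $r\ge1$.
\end{itemize}
In particular, $\hsex$ is a Borel function on $C^r(M)$ if and only if $r=\infty$.
\end{theorem}

\noindent
Here an analytic set is \emph{complete} if every analytic subset of the Baire space is its preimage under a continuous map. Such a set is never Borel \cite{Kechris}. The number $6$ is only a convenient normalization. On the interval the smoothness in (i) cannot be raised, since Downarowicz and Maass \cite{DM} proved that all $C^r$ interval maps with $r>1$ have symbolic extensions. The existence of $C^1$ systems without symbolic extensions is due to Downarowicz and Newhouse \cite{DN}. Results of the same kind as Theorem~\ref{T.complexity} are known for another notion governed by a transfinite recursion, that of completely positive entropy \cite{DG,Westrick}.

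A related problem is to determine which ordinals occur as $\alpha_0(f)$. Burguet and McGoff \cite{BM} proved that every countable ordinal occurs for some topological system. McGoff \cite{McGoff} then realized all of them by continuous maps of any compact manifold, and by homeomorphisms in dimension at least two. These constructions are topological and leave the differentiable case open. Our second result settles it for $C^r$ maps.

\begin{theorem}\label{T.orders}
Let $r\ge1$ be an integer. For every countable ordinal $\alpha$ there is $f\in C^r(M)$ with $\hsex(f)<\infty$ and $\alpha_0(f)=\alpha$.
\end{theorem}

\noindent
Our examples are not invertible, and we make no claim about diffeomorphisms.

Two earlier ideas enter the proofs. The first is to create small horseshoes near a homoclinic tangency. It goes back to Misiurewicz \cite{Mis}, and it was iterated along periodic orbits by Downarowicz and Newhouse \cite{DN} and, on the interval, by Burguet \cite{Burguet}. The second, from \cite{BM}, is to slow down the recursion on an abstract compact space by dividing entropy into many small portions, and then to transfer the result to a simplex of measures.

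Combining them raises two difficulties. When $r>1$, the entropies of successive generations of horseshoes in \cite{DN,Burguet} decay geometrically, whereas we need arbitrarily many generations of equal entropy. We therefore use horseshoes whose orbits spend only a prescribed fraction of their time recovering from the tangency, so that little expansion is lost. We also need an upper bound that covers \emph{all} invariant measures of the resulting map. It turns out that the unintended measures add exactly one step to the recursion.

Section~\ref{S.prelim} collects the facts we need about symbolic extensions. Section~\ref{S.weights} proves combinatorial versions of both theorems for weights on a tree. In Section~\ref{S.interval} we realize these weights by interval maps, and in Section~\ref{S.manifolds} we deduce the main results.

\section{Preliminaries}\label{S.prelim}

Let $f$ be a continuous self-map of a compact metric space $X$. Its \emph{natural extension} is the shift $\sigma$ on the space of full orbits $(x_i)_{i\in\Z}$. We identify the invariant probability measures of the two systems and denote their set by $\cM(f)$. The invariants below depend only on the natural extension. Logarithms are natural and $\N=\{0,1,\dots\}$. For a partition $P$ we write $P^n=\bigvee_{i<n}f^{-i}P$. A general reference is \cite{Dbook}.

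\subsection{Symbolic extensions}
A \emph{symbolic extension} of $f$ is a two-sided subshift on a finite alphabet together with a continuous equivariant map onto $\bigcap_nf^n(X)$, or equivalently onto the natural extension.

\begin{lemma}\label{L.analytic}
For $c<\infty$ the sets $\{f:\hsex(f)\le c\}$ and $\{f:\hsex(f)<\infty\}$ are analytic in $C(X,X)$.
\end{lemma}

\begin{proof}
Fix a finite alphabet $A$. A compact set $G\subseteq A^\Z\times X$ is the graph of a symbolic extension of entropy less than $c'$ if and only if it is the graph of a function, $(\sigma\times f)(G)=G$, its second projection is $\bigcap_nf^n(X)$, and its first projection has entropy less than $c'$. These are Borel conditions on $(f,G)$. Projecting and taking the union over $A$ shows that $\{f:\hsex(f)<c'\}$ is analytic, and the lemma follows.
\end{proof}

\subsection{The transfinite sequence}
Let $K$ be a compact metrizable space, and let $\tau_k$ be bounded functions on $K$ which decrease pointwise to $0$. Write $\env v$ for the least upper semicontinuous (u.s.c.) function $K\to[0,\infty]$ above $v$. The \emph{transfinite sequence} of $(\tau_k)$ is defined by
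\begin{equation}\label{E.recursion}
u_0=0,\qquad u_{\alpha+1}=\lim_k\env(u_\alpha+\tau_k),\qquad
u_\gamma=\env\sup_{\alpha<\gamma}u_\alpha\quad(\gamma\text{ a limit}).
\end{equation}
It is increasing, and it is constant from the first $\alpha$ with $u_\alpha=u_{\alpha+1}$. This $\alpha$ is its \emph{order}, and we denote the final function by $u_\infty$. The order is countable, because the regions under the graphs are increasing closed subsets of $K\times[0,\infty]$. (It is customary to replace an unbounded envelope by the constant $\infty$. This affects neither $\sup u_\infty$ nor the order of a bounded sequence.)

Suppose now that $\htop(f)<\infty$. Call a finite Borel partition \emph{essential} if the boundaries of its atoms are null for every invariant measure. The product of the natural extension with an irrational rotation has a refining sequence of essential partitions $A_k$ with diameters tending to $0$. Let $h'_k(\mu)=h(\mu\times\lambda,A_k)$, where $\lambda$ is Lebesgue measure on the circle. Following \cite{Dstructure}, an increasing sequence $(h_k)$ of nonnegative functions on $\cM(f)$ is an \emph{entropy structure} if for all $j$ and $\e>0$ there is $k$ with $h_k>h'_j-\e$ and $h'_k>h_j-\e$.

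\begin{theorem}[\cite{BD,Dstructure}]\label{T.BD}
The transfinite sequence $(u_\alpha)$ of the tails $\tau_k=h-h_k$ is the same for all entropy structures $(h_k)$ of $f$, and
\[
\hsex(f)=\sup_{\mu\in\cM(f)}\bigl(h(\mu)+u_\infty(\mu)\bigr).
\]
\end{theorem}

By definition, $\alpha_0(f)$ is the order of this sequence. We shall obtain entropy structures from the following standard application of Dini's theorem.

\begin{lemma}\label{L.structure}
Let $(Q_k)$ be a refining sequence of essential partitions of $X$ such that $h(\mu,Q_k)\to h(\mu)$ for all $\mu\in\cM(f)$. Then $h_k=h(\cdot,Q_k)$ is an entropy structure.
\end{lemma}

\begin{proof}
Lift the $Q_k$ to the product system. For essential partitions $P,P'$ of that system, the function
\[
\mu\mapsto h(\mu\times\lambda,P\vee P')-h(\mu\times\lambda,P')
=\inf_n\tfrac1nH_{\mu\times\lambda}\bigl(P^n\mid (P')^n\bigr)
\]
is u.s.c., and it decreases when $P'$ is refined. If $(P,P')$ is $(A_j,Q_k)$ or $(Q_j,A_k)$, it tends to $0$ pointwise as $k\to\infty$, since $h(\mu\times\lambda)=h(\mu)$. By Dini's theorem the convergence is uniform.
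\end{proof}

Recall that $h$ and $h(\cdot,Q_k)$ are affine, and indeed commute with integrals of invariant measures. Envelopes and monotone limits preserve concavity, so every bounded $u_\alpha$ is concave.

\section{Weights}\label{S.weights}

In this section we study the recursion \eqref{E.recursion} on one fixed compact space.

\subsection{The space $\Omega$}
Let $\Omega=\N^{<\N}\cup\N^\N$. Its finite elements are called \emph{nodes}, and a node is \emph{even} or \emph{odd} according to its length. We write $ti$ for the children of a node $t$, and $t^-$ for its parent. Let $[t]$ be the set of all elements of $\Omega$ that extend $t$, including $t$. The sets $[t]$ and their complements generate a compact metrizable topology. The basic neighbourhoods of a node $t$ are the sets $\{t\}\cup\bigcup_{i\ge n}[ti]$, and those of an infinite sequence $\omega$ are the sets $[t]$ with $t\subseteq\omega$. Fix a bijection $t\mapsto\#t$ from the nodes to $\N$ such that $\#t^-<\#t$.

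\begin{definition}
A \emph{weight} is a function $\theta\colon\Omega\to\mathbb Q\cap[0,1/2]$ which vanishes off the odd nodes. Its \emph{height} is $\sup_\omega\sum_{t\subseteq\omega}\theta(t)$. It is \emph{terminating} if it vanishes on a neighbourhood of each infinite sequence. We give the set of weights the product topology, with $\mathbb Q$ discrete.
\end{definition}

Let $\theta_k$ be obtained from $\theta$ by setting it to $0$ at the nodes with $\#t\le k$. We denote the transfinite sequence of $(\theta_k)$ by $(w_\alpha)$, and its order by $\alpha_0(\theta)$. Since $\theta_k$ differs from $\theta$ at finitely many points,
\begin{equation}\label{E.w}
w_{\alpha+1}(\omega)=\max\Bigl(w_\alpha(\omega),\
\limsup_{\omega'\to\omega,\ \omega'\ne\omega}(w_\alpha+\theta)(\omega')\Bigr).
\end{equation}
Note that the restriction of $w_\alpha$ to an open set depends only on the restriction of $\theta$ to that set.

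If $\theta$ is terminating, then $w_\infty$ vanishes near each infinite sequence and is bounded by the height of $\theta$. For the bound, let $v(t)$ be the supremum of the sums of $\theta$ over chains of proper extensions of $t$, and let $v=0$ on $\N^\N$. Then $v+\theta\le v(t)$ on $[t]\setminus\{t\}$, so $w_\alpha\le v$ by induction.

\subsection{The weight of a tree}
By a \emph{tree} we mean a nonempty subset $T$ of $\N^{<\N}$ closed under initial segments. For $a\in T$ put $\rk(a)=\infty$ if $a$ lies on an infinite branch of $T$, and $\rk(a)=\sup\{\rk(aj)+1:aj\in T\}$ otherwise. Let $\rk(T)=\rk(\emptyset)$. Well-founded trees have arbitrarily large countable ranks, and the ill-founded trees form a complete analytic set \cite[27.1]{Kechris}.

\begin{prop}\label{P.tree}
Let $B$ be a positive integer or $\infty$. There is a continuous map $T\mapsto\theta_T$ from trees to weights of height at most $B$ with the following properties.
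\begin{itemize}
\item[(i)] If $\rk(T)>\gamma$, then $w_\gamma\le1/2$.
\item[(ii)] If $T$ is well-founded, then $w_\infty(\emptyset)\ge B$. If in addition $B<\infty$, then $\theta_T$ is terminating.
\end{itemize}
\end{prop}

\begin{proof}
A \emph{task} is a pair $(F,b)$, where $F\subseteq T$ is finite and $b$ is a positive rational, the \emph{amount} of the task. We define $\theta=\theta_T$ together with a list of tasks $L(t)$ for each node $t$.

The list $L(\emptyset)$ consists of $2B$ copies of $(\{\emptyset\},1/2)$. If $t\neq\emptyset$ is even, or if $L(t^-)$ is empty, let $L(t)=L(t^-)$ and $\theta(t)=0$. Otherwise let $(F,b)$ be the first task of $L(t^-)$, and obtain $L(t)$ as follows.
\begin{itemize}
\item If $F$ is empty, delete this task and set $\theta(t)=b$.
\item If $F$ is nonempty, replace this task by $n=\#t$ copies of $(F_n,b/n)$, where $F_n=\{aj\in T:a\in F,\ j<n\}$, and set $\theta(t)=0$.
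\end{itemize}
Each value $\theta(t)$ depends on finitely much of $T$, so the map is continuous. Replacements preserve the total amount, so the height is at most $B$.

Suppose that $T$ is well-founded, and follow any infinite sequence $\omega$. By induction on the largest rank in $F$, the first task of a list and all its descendants disappear after finitely many steps. Hence $\sum_{t\subseteq\omega}\theta(t)=B$. If $B<\infty$, the list eventually becomes empty, so $\theta$ is terminating. By \eqref{E.w},
\[
w_\infty(t)\ge\limsup_i\bigl(w_\infty(ti)+\theta(ti)\bigr)
\]
for each node $t$. If $w_\infty(\emptyset)$ is finite and $\e>0$, we can therefore choose $\omega$ recursively so that $\sum_{t\subseteq\omega}\theta(t)\le w_\infty(\emptyset)+\e$. This proves (ii).

For (i), let $\alpha\le\gamma<\rk(T)$. Call $(F,b)$ \emph{$\alpha$-long} if $F$ has an element of rank greater than $\alpha$, and \emph{$\alpha$-short} otherwise. Let $v_\alpha(t)$ be the total amount of the $\alpha$-short tasks in $L(t)$. It increases with $\alpha$. Let $L^+(t)$ be $L(t^-)$ if a task was deleted at $t$, and $L(t)$ otherwise. Then $v_\alpha(t)+\theta(t)$ is the total amount of the $\alpha$-short tasks in $L^+(t)$.

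Only the first task of a list is ever changed. Thus any list obtained from a list $L$ consists of some descendants of a single task of $L$, followed by a final segment of $L$. The tasks of $L(\emptyset)$ are $\alpha$-long, so $v_\alpha+\theta\le1/2$ at all nodes.

\begin{claim}\label{C.late}
Fix a node $t$ and $\alpha\le\gamma$. If $i$ is large enough, then
\[
v_\beta(t')+\theta(t')\le v_\alpha(t)+1/\#(ti)
\]
for all nodes $t'\supseteq ti$ and all $\beta<\alpha$.
\end{claim}

\begin{proof}
An element of rank greater than $\alpha$ has a child of rank at least $\alpha$. Only finitely many sets $F$ occur in $L(t)$. So for large $i$, whenever $(F,b)$ is an $\alpha$-long task of $L(t)$ and $n\ge\#(ti)$, the set $F_n$ has an element of rank at least $\alpha$.

Consider the $\beta$-short tasks of $L^+(t')$. Those which equal or descend from $\alpha$-short tasks of $L(t)$ have total amount at most $v_\alpha(t)$. Any others are proper descendants of a single $\alpha$-long task of $L(t)$. That task was replaced by $n\ge\#(ti)$ tasks, each of them $\beta$-long and of amount at most $1/n$. Its $\beta$-short descendants in $L^+(t')$ all come from just one of these.
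\end{proof}

Extend $v_\alpha$ to infinite sequences by
\[
v_\alpha(\omega)=\inf_{t\subseteq\omega}\ \sup\{v_\alpha(t')+\theta(t'):t'\supseteq t\text{ is a node}\}.
\]
Then $v_\alpha\le1/2$ on $\Omega$, and for $0<\alpha\le\gamma$ we have
\[
\lim_k\env\Bigl(\sup_{\beta<\alpha}v_\beta+\theta_k\Bigr)\le v_\alpha .
\]
At an infinite sequence this follows from the definition of $v_\alpha$. At a node $t$ it follows from Claim~\ref{C.late}, because a bound for $v_\beta+\theta$ on the nodes of $[ti]$ is also a bound for $v_\beta$ on its infinite sequences. Induction on $\alpha$ now gives $w_\alpha\le v_\alpha$, and (i) follows.
\end{proof}

\subsection{Weights of prescribed order}

\begin{prop}\label{P.order}
For each countable ordinal $\alpha$ there is a terminating weight $\theta$ of height at most $1$ with $\alpha_0(\theta)=\alpha$.
\end{prop}

\begin{proof}
For $\alpha=0$ take $\theta=0$.

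Let $\alpha=\beta+1$. Apply Proposition~\ref{P.tree} with $B=1$ to a well-founded tree of rank greater than $\beta$. Then $w_\beta\ne w_\infty$, so the set $\{w_\beta\ne w_{\beta+1}\}$ is nonempty. Since $\theta_T$ is terminating, this set consists of nodes and has no infinite chain. Let $t$ be a maximal element of it. On $[t]\setminus\{t\}$ the transfinite sequence is constant from $\beta$ on. By \eqref{E.recursion} and \eqref{E.w}, it is constant at $t$ from $\beta+1$ on. As $[t]$ is clopen, the weight which equals $\theta_T$ on $[t]$ and $0$ elsewhere has order $\beta+1$.

Finally, let $\alpha$ be a limit of successor ordinals $\alpha_i$, and take weights $\theta^i$ of order $\alpha_i$ as above. Place a copy of $2^{-i}\theta^i$ on $[(i,0)]$ for each $i$, and put $\theta=0$ elsewhere. On $[(i,0)]$ the transfinite sequence has order $\alpha_i$, and $w_\infty+\theta\le2^{1-i}$ there. It follows that $w_\infty$ vanishes at all the remaining points, including the root. Hence $\alpha_0(\theta)=\alpha$.
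\end{proof}

\section{Interval maps}\label{S.interval}

Let $I=[-1,3]$ and fix an integer $r\ge1$. Call a weight \emph{admissible} if $r=1$ or if its height is at most $6$. This section is devoted to the following realization theorem.

\begin{theorem}\label{T.realization}
There is a continuous map $\theta\mapsto f_\theta$ from admissible weights to $C^r(I)$ such that
\begin{itemize}
\item[(i)] $1+\sup w_\infty\le\hsex(f_\theta)\le\frac{11}2+\sup w_\infty$;
\item[(ii)] if $\theta$ is terminating and has finite height, then $\alpha_0(f_\theta)=1+\alpha_0(\theta)$.
\end{itemize}
\end{theorem}

Even nodes will correspond to periodic orbits. An odd node $s$ will correspond to a small horseshoe of entropy close to $\theta(s)$.

\subsection{Returns}
Let $U=[1/2,2]$. A \emph{return} of a $C^1$ map $g$ is a pair $(V,q)$, where $V$ is a compact interval in the interior of $U$ and $g^q$ restricts to an increasing affine bijection $V\to U$. Its \emph{exponent} is $\chi=q^{-1}\log(|U|/|V|)$. Let $V_m$ be the $m$-th preimage of $U$ under this affine map. Thus $V_1=V$ and $|V_m|=e^{-\chi qm}|U|$. The $V_m$ shrink to a periodic point lying in their interiors. The invariant probability measure on its orbit is the \emph{measure of the return}. By the chain rule, the intervals $g^i(V)$ with $0\le i<q$ contain no critical point of $g$.

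Put $R=(r-1)e^{12}$. Fix a $C^\infty$ map $f_\emptyset\colon\R\to I$ such that
\begin{itemize}
\item $f_\emptyset$ is nondecreasing on $(-\infty,1/2]$, nonincreasing on $[1/2,1]$, and zero on $[1,\infty)$;
\item $f_\emptyset(x)=8x$ on $[0,1/4]$, and $f_\emptyset(1/2)=3$;
\item $f_\emptyset$ maps a subinterval of $(1/2,1)$ affinely onto $U$, with slope $-e^{R+2}$.
\end{itemize}
The square of this last branch is a return of exponent $R+2$.

Fix pairwise disjoint compact intervals $J_s\subseteq(1,2)$, one for each odd node $s$, and let $W_s$ be the middle third of $J_s$. We shall define $C^\infty$ functions $g_s\ge0$ supported in $J_s$, and put
\[
f_t=f_\emptyset+\sum_{s\subseteq t}g_s,\qquad f=f_\theta=f_\emptyset+\sum_sg_s ,
\]
the sums being over odd nodes. An interval without critical points of $f_t$ misses every $J_s$ with $s\not\subseteq t$, so $f=f_t$ on it. In particular, a return of $f_t$ keeps its orbit when further functions $g_s$ are added.

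\subsection{The construction}
For a signed measure $\rho$ on $I$, let $\|\rho\|$ be the supremum of $\int\varphi\,d\rho$ over $1$-Lipschitz functions with $|\varphi|\le1$. This norm induces the weak$^*$ topology on positive measures of mass at most $1$. Write $\e_t=2^{-\#t}$.

By recursion on length, we assign to each node $t$ an ergodic measure $\mu_t$ of $f_t$. We also choose a closed ball $D_t$ of probability measures, centred at $\mu_t$ and of positive radius at most $\e_t$, with $D_t\subseteq D_{t^-}$. For an even node $p$, the measure $\mu_p$ will be that of a return of $f_p$ whose exponent satisfies
\begin{equation}\label{E.exponent}
\chi>1+R\prod_{t\subseteq p}(1-\theta(t)).
\end{equation}
Since $1-x\ge e^{-2x}$ on $[0,1/2]$ and $\theta$ is admissible, this implies $\chi>r$. At the root we use the return found above.

\medskip
\emph{From an even node to its children.} Let $p$ be even, with return $(V,q)$ of exponent $\chi$. The open set
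\[
G_p=\bigcup_{0\le i<q}f_p^i(\operatorname{int}V_{\#p+2})
\]
has full $\mu_p$-measure. Choose $D_p$ so small that
\begin{equation}\label{E.ball}
\nu(G_p)\ge1-\e_p\qquad\text{for all }\nu\in D_p.
\end{equation}

Choose a $C^\infty$ function $\psi\colon[0,1]\to U$ which increases from $1/2$ to $2$ on $[0,1/2]$, decreases back to $1/2$ on $[1/2,1]$, has all derivatives zero at $0$ and $1$, and maps a subinterval of $[0,1/2]$ affinely onto $V$.

Let $s$ be a child of $p$. The function $g_s$ depends on positive integers $d$ and $m$, to be chosen in this order. Put
\[
N=\lceil e^{qm}\rceil,\qquad n=1+d+qm,
\]
and let $A\colon U\to8^{-d}V_m$ be the increasing affine bijection. Then $f_p^{n-1}\circ A$ is the identity of $U$.

Divide $W_s$ into $N$ equal intervals, which we call \emph{teeth}. On each tooth let $g_s$ be $A\circ\psi$, with the variable rescaled by an increasing affine map. On the outer thirds of $J_s$, join $A(1/2)$ to $0$ by multiples of fixed monotone $C^\infty$ functions that are flat at their endpoints. Then
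\begin{equation}\label{E.norm}
0\le g_s\le2\cdot8^{-d},\qquad \|g_s\|_{C^r}\le C\bigl(8^{-d}+N^re^{-\chi qm}\bigr),
\end{equation}
with $C$ independent of $d$ and $m$. Fix $d\ge16\e_s^{-2}$ with $C8^{-d}<\e_s$. Two properties of the construction will be used repeatedly:
\begin{itemize}
\item[(F1)] for $0<i<n$, the interval $f_s^i(W_s)=f_p^{i-1}(A(U))$ has no critical point of $f_p$;
\item[(F2)] on each tooth, $f_s^n$ is a rescaled copy of $\psi$.
\end{itemize}

Let $l\ge1$. By (F2), each tooth has a subinterval which $f_s^n$ maps onto $V_l$ by an increasing affine map. These subintervals are $N$ disjoint returns of $f_s$, with period $n+ql$ and common exponent
\begin{equation}\label{E.newexponent}
\frac{\log N+\chi ql+C'}{n+ql},
\end{equation}
where $C'$ is independent of $m$ and $l$. They define a Cantor set on which $f_s^{n+ql}$ is the full shift on $N$ symbols. Averaging the first $n+ql$ images of its uniform Bernoulli measure gives an ergodic measure $\kappa_l$ of $f_s$, with entropy $(\log N)/(n+ql)$.

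Choose $l(m)\ge1$ so that $m/(m+l(m))\to\theta(s)$, and put
\[
\mu_s=\kappa_{l(m)},\qquad \nu_s=\kappa_1 .
\]
For large $m$ the following conditions hold.
\begin{itemize}
\item[(C1)] $\|g_s\|_{C^r}\le\e_s$.
\item[(C2)] $|h(\mu_s)-\theta(s)|\le\e_s$ and $h(\nu_s)\ge1-\e_s$.
\item[(C3)] The measures $\mu_s$, $\nu_s$ and $\frac1n\sum_{i<n}\delta_{f_s^i(x)}$, for all $x\in W_s$, are within $\e_s$ of $\mu_p$. Moreover $\mu_s$ is interior to $D_p$.
\item[(C4)] The exponent \eqref{E.newexponent} for $l=l(m)$ exceeds $1+R\prod_{t\subseteq s}(1-\theta(t))$.
\end{itemize}
Indeed, (C1) follows from \eqref{E.norm} and $\chi>r$, and (C2) from the formula for the entropy. For (C3), fix $\eta>0$ and $x\in V_j$. All but boundedly many of the first $qj$ iterates of $x$ are $\eta$-close to the corresponding iterates of the periodic point, with a bound independent of $x$ and $j$. Apart from their first $1+d$ points, the orbit segments in (C3) consist of one or two such pieces. Finally, the exponent in (C4) tends to $1+(1-\theta(s))(\chi-1)$, so (C4) follows from \eqref{E.exponent}.

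Fix such an $m$, and write $d_s,N_s,n_s$ for $d,N,n$. Note that $\log(2N_s)\le n_s$.

\medskip
\emph{From an odd node to its children.} Let $s$ be odd. Choose $D_s$ so small that all its members give positive mass to $\operatorname{int}J_s$. Periodic measures are dense among the invariant measures of a full shift. Hence the Cantor set defining $\mu_s$ yields pairwise distinct periodic measures $\mu_{si}$ of $f_s$, for $i\in\N$, which are interior to $D_s$ and converge to $\mu_s$. Each is the measure of a composition of the $N_s$ returns above. Such a composition is a return with the same exponent, so (C4) gives \eqref{E.exponent} at $si$. This completes the recursion.

\medskip
By (C1), the series for $f_\theta$ converges in $C^r$, and $f_\theta(\R)\subseteq I$. The choices at a node $t$ use only the values of $\theta$ on initial segments of $t$. We make them once for each possible string of values. Then $g_s$ is a locally constant function of $\theta$, and (C1) shows that $\theta\mapsto f_\theta$ is continuous.

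All the $\mu_t$ and $\nu_s$ are $f$-invariant, and (F1), (F2), (C2) and (C3) remain true for $f$. For an infinite sequence $\omega$, let $\mu_\omega$ be the unique point of $\bigcap_{t\subseteq\omega}D_t$. Since $\mu_{ti}\to\mu_t$ and $D_{ti}$ has radius at most $\e_{ti}$, the map $\omega\mapsto\mu_\omega$ from $\Omega$ to $\cM(f)$ is continuous.

\begin{lemma}\label{L.distinct}
If $t$ is a node and $\mu_\omega=\mu_t$, then $\omega=t$.
\end{lemma}

\begin{proof}
Let $s$ be odd. If $s\subseteq\omega$, then $\mu_\omega(\operatorname{int}J_s)>0$ by the choice of $D_s$. Otherwise $\mu_\omega(\operatorname{int}J_s)=0$: this holds for nodes by construction, and it passes to limits. So $\omega$ and $t$ have the same odd initial segments. Either both are the root, or both belong to $\{s\}\cup\{si:i\in\N\}$ for some odd $s$. The measures attached to the latter nodes are distinct.
\end{proof}

\subsection{The entropy structure}
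Cut $J_s$ into its two outer thirds and the $2N_s$ halves of its teeth. Let $Q$ be the countable partition of $I$ consisting of $[-1,1/2)$, $[1/2,1)$, these pieces for all $s$, and the remainder, on which $f$ and $f'$ vanish. Let $Q_k$ be the finite partition defined in the same way, using only the $J_s$ with $\#s\le k$.

The map $f$ is monotone on each atom of $Q$. All the cut points are critical, so an interval without critical points lies in a single atom of $Q$. By (F2), and because $f(1/2)=3$ and $f(1)=f(2)=f(3)=0$, every cut point is eventually mapped to the fixed point $0$. The cut points are therefore not periodic, and each $Q_k$ is essential.

\begin{lemma}\label{L.generator}
The functions $h_k=h(\cdot,Q_k)$ form an entropy structure of $f$.
\end{lemma}

\begin{proof}
Being Lipschitz, $f$ has finite entropy. Let $P$ be a finite partition of $I$ into intervals. The first $n$ iterates of $f$ are monotone on each atom of $Q^n$, so this atom meets at most $n|P|$ atoms of $P^n$. For $\mu\in\cM(f)$ we have
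\[
h(\mu,P)\le h_k(\mu)+\tfrac1nH_\mu(P^n\mid Q_k^n).
\]
As $k\to\infty$, the conditional entropy tends to $H_\mu(P^n\mid Q^n)\le\log(n|P|)$. Letting $n\to\infty$ and refining $P$ shows that $h_k\to h$. Now apply Lemma~\ref{L.structure}.
\end{proof}

From now on $\tau_k=h-h_k$. We first compute these tails at the measures we have constructed.

\begin{lemma}\label{L.special}
We have $|\tau_k(\mu_\omega)-\theta_k(\omega)|\le2^{-k}$ for all $\omega\in\Omega$. If $s$ is odd and $\#s>k$, then $\tau_k(\nu_s)\ge1-\e_s$.
\end{lemma}

\begin{proof}
Measures attached to even nodes have entropy $0$.

Let $s$ be odd. If $\#s\le k$, then $Q_k$ and $Q$ agree modulo $\mu_s$, so $\tau_k(\mu_s)=0$. If $\#s>k$, then $J_s$ lies in one atom of $Q_k$. Between consecutive visits to $J_s$, all orbits of the Cantor set defining $\mu_s$ pass through the same intervals without critical points. Their $Q_k$-names are therefore periodic, and $h_k(\mu_s)=0$. The same holds for $\nu_s$, and (C2) gives both estimates.

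Let $\omega$ be infinite, and let $p\subseteq\omega$ be even, with return $(V,q)$. The points of $G_p$ have at most $q$ different $Q_k$-names of length $q(\#p+1)$. By \eqref{E.ball},
\[
h_k(\mu_\omega)\le\frac{\log(2q)}{q(\#p+1)}+\e_p\log|Q_k| .
\]
The right side tends to $0$ as $p\to\omega$. So $h_k(\mu_\omega)=0$ for all $k$, and $h(\mu_\omega)=0$.
\end{proof}

For a finite positive measure $\xi$ on $\Omega$, write $\bary\xi=\int\mu_\omega\,d\xi(\omega)$. The next lemma controls arbitrary invariant measures. It says that each unit of entropy missed by $Q_k$ costs a unit of time spent near the periodic orbits of the construction.

\begin{lemma}\label{L.tail}
Let $\nu\in\cM(f)$ and $k\in\N$. There are positive measures $\zeta$ on $\Omega$ and $\rho\le\nu$ on $I$, of the same total mass, such that
\[
\|\rho-\bary\zeta\|\le2^{-k}\qquad\text{and}\qquad\tau_k(\nu)\le\zeta(\Omega)+2^{1-k}.
\]
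\end{lemma}

\begin{proof}
Choose $k'>k$ with $\tau_{k'}(\nu)\le2^{-k}$, and let $S$ be the set of odd nodes with $k<\#s\le k'$. Let $P$ consist of the three thirds of each $J_s$ with $s\in S$, and the remainder. By \eqref{E.norm}, a visit to $J_s$ is followed by $d_s$ steps in $[0,1/4]$, so $\nu(J_s)\le1/d_s$. Since $-x\log x\le\min(\sqrt x,1-x)$,
\[
H_\nu(P)\le\sum_{s\in S}4d_s^{-1/2}\le\sum_{s\in S}\e_s\le2^{-k}.
\]
The partition $Q_{k'}$ is obtained from $Q_k\vee P$ by cutting each $W_s$ with $s\in S$ into $2N_s$ pieces.

Let $\hat\nu$ be the lift of $\nu$ to the natural extension, and let $Q_{k'}^-$ be the $\sigma$-algebra generated by the $Q_{k'}$-atoms of $x_{-1},x_{-2},\dots$. Then
\[
h_{k'}(\nu)=H_{\hat\nu}(Q_{k'}\mid Q_{k'}^-)
\le h(\nu,Q_k\vee P)+H_{\hat\nu}(Q_{k'}\mid Q_{k'}^-\vee Q_k\vee P).
\]
The first term on the right is at most $h_k(\nu)+2^{-k}$. To estimate the second, let $E_s$, for $s\in S$, be the set of full orbits such that
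\[
x_0\in W_s,\qquad x_{-i}\notin W_{s'}\quad\text{for all $s'\in S$ and }0<i<n_{s'}.
\]
These sets are measurable for $Q_{k'}^-\vee Q_k\vee P$. Outside their union, that $\sigma$-algebra determines the $Q_{k'}$-atom of $x_0$: either $x_0$ lies in no $W_s$ with $s\in S$, or an earlier visit to some $W_{s'}$ determines the atom by (F1). On $E_s$ there are $2N_s\le e^{n_s}$ possibilities. Hence
\[
\tau_k(\nu)\le2^{1-k}+\sum_{s\in S}n_s\hat\nu(E_s).
\]

By the definition of $E_s$, the sets $\sigma^iE_s$ with $s\in S$ and $0\le i<n_s$ are pairwise disjoint. Restricting $\hat\nu$ to their union and projecting to $I$ gives
\[
\rho=\sum_{s\in S}\int_{E_s}\sum_{i<n_s}\delta_{f^i(x_0)}\,d\hat\nu\ \le\ \nu .
\]
Put $\zeta=\sum_{s\in S}n_s\hat\nu(E_s)\,\delta_{s^-}$. It has the same mass as $\rho$, and (C3) gives $\|\rho-\bary\zeta\|\le2^{-k}$.
\end{proof}

The partition $Q_0$ has three atoms. Taking $k=0$ in Lemma~\ref{L.tail} and using the variational principle, we obtain
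\begin{equation}\label{E.htop}
\htop(f)\le\log3+3<9/2 .
\end{equation}

\subsection{Computing the transfinite sequence}
For a bounded u.s.c.\ function $v\ge0$ on $\Omega$, define
\[
\Phi(v)(\mu)=\max\Bigl\{\int v\,d\xi:\ \xi\ge0,\ \bary\xi\le\mu\Bigr\},\qquad\mu\in\cM(f).
\]
The pairs $(\xi,\mu)$ with $\bary\xi\le\mu$ form a compact set. So the maximum is attained and $\Phi(v)$ is u.s.c. Also $\Phi(v)\le\sup v$, since $\xi$ has mass at most $1$. If $u\ge0$ is a bounded concave u.s.c.\ function on $\cM(f)$, then Jensen's inequality gives
\begin{equation}\label{E.Jensen}
u(\mu_\omega)\ge v(\omega)\text{ for all }\omega\quad\Longrightarrow\quad u\ge\Phi(v).
\end{equation}

Let $(u_\alpha)$ be the transfinite sequence of $f$.

\begin{prop}\label{P.transfer}
For all $\alpha$ and $\omega$ we have $u_{1+\alpha}(\mu_\omega)\ge1+w_\alpha(\omega)$. If $w_\alpha$ is bounded, then $u_{1+\alpha}=\Phi(1+w_\alpha)$.
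\end{prop}

The upper bound rests on the following lemma.

\begin{lemma}\label{L.step}
Let $v\ge0$ be bounded and u.s.c.\ on $\Omega$, and let $v'=\lim_k\env(v+\theta_k)$. Then
\[
\lim_k\env\bigl(\Phi(v)+\tau_k\bigr)\le\Phi\bigl(\max(1,v')\bigr).
\]
\end{lemma}

\begin{proof}
Let $L$ be the value of the left side at $\mu$. Choose $\eta_k\to\mu$ in $\cM(f)$ such that $\liminf_k(\Phi(v)+\tau_k)(\eta_k)\ge L$, and let $\xi_k$ attain the maximum defining $\Phi(v)(\eta_k)$.

The measure $\eta_k-\bary\xi_k$ is positive and invariant. Apply Lemma~\ref{L.tail} to its normalization, and multiply the resulting measures by its mass to get $\zeta_k$ and $\rho_k$. (If the mass is zero, take both to be zero.) Thus
\[
\bary\xi_k+\rho_k\le\eta_k,\qquad\|\rho_k-\bary\zeta_k\|\le2^{-k}.
\]
Since $\tau_k$ commutes with integrals, Lemmas~\ref{L.special} and~\ref{L.tail} give
\[
(\Phi(v)+\tau_k)(\eta_k)\le\int(v+\theta_k)\,d\xi_k+\zeta_k(\Omega)+3\cdot2^{-k}.
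\]

Pass to a subsequence along which $\xi_k\to\xi$ and $\zeta_k\to\zeta$. Then $\bary(\xi+\zeta)\le\mu$. For fixed $j$ and $k\ge j$ we have $v+\theta_k\le\env(v+\theta_j)$, and the latter function is u.s.c. Therefore $L\le\int\env(v+\theta_j)\,d\xi+\zeta(\Omega)$. Letting $j\to\infty$,
\[
L\le\int v'\,d\xi+\zeta(\Omega)\le\int\max(1,v')\,d(\xi+\zeta)\le\Phi\bigl(\max(1,v')\bigr)(\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.transfer}]
Let $p$ be even. By (C3), $\nu_{pi}\to\mu_p$ as $i\to\infty$, so Lemma~\ref{L.special} gives $u_1(\mu_p)\ge1$. The even nodes are dense in $\Omega$ and $u_1$ is u.s.c., hence $u_1(\mu_\omega)\ge1$ for all $\omega$. This is the first assertion for $\alpha=0$. It follows for all $\alpha$ by induction from \eqref{E.recursion}, since $\omega\mapsto\mu_\omega$ is continuous and $\tau_k(\mu_\omega)\ge\theta_k(\omega)-2^{-k}$.

Next we prove by induction that $u_{1+\alpha}\le\Phi(1+w_\alpha)$ as long as $w_\alpha$ is bounded. Lemma~\ref{L.step} with $v=0$ gives $u_1\le\Phi(1)$, because in that case $v'\le1/2$. For the successor step apply it with $v=1+w_\alpha$, so that $v'=1+w_{\alpha+1}$. At a limit $\gamma=1+\gamma$, the function $\Phi(1+w_\gamma)$ is u.s.c.\ and lies above all earlier $u_\alpha$, and so it lies above $u_\gamma$.

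Thus $u_{1+\alpha}$ is bounded, and it is concave and u.s.c. The reverse inequality now follows from the first assertion and \eqref{E.Jensen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.realization}]
Continuity was established during the construction. Proposition~\ref{P.transfer} gives $\sup u_\infty=1+\sup w_\infty$. Together with Theorem~\ref{T.BD} and \eqref{E.htop}, this proves (i).

Under the hypotheses of (ii), all $w_\alpha$ are bounded and vanish at infinite sequences. Let $t$ be a node. Since $\mu_t$ is ergodic, $\bary\xi\le\mu_t$ forces $\mu_\omega=\mu_t$ for $\xi$-almost every $\omega$. By Lemma~\ref{L.distinct}, $\xi$ is then concentrated at $t$. Proposition~\ref{P.transfer} therefore gives
\[
u_{1+\alpha}(\mu_t)=1+w_\alpha(t).
\]
Combined with $u_{1+\alpha}=\Phi(1+w_\alpha)$, this shows that $u_{1+\alpha}=u_{1+\alpha+1}$ if and only if $w_\alpha=w_{\alpha+1}$. As $u_0\ne u_1$, we conclude that $\alpha_0(f_\theta)=1+\alpha_0(\theta)$.
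\end{proof}

\section{Maps of manifolds}\label{S.manifolds}

Fix a smooth embedding $\iota\colon I\to M$ and a smooth function $\pi\colon M\to\R$ with $\pi\circ\iota=\mathrm{id}$. Each $f_\theta$ is defined on $\R$ and takes values in $I$, so we may put
\[
F_\theta=\iota\circ f_\theta\circ\pi\in C^r(M).
\]
This map depends continuously on $\theta$. Its image lies in $\iota(I)$, and $F_\theta\circ\iota=\iota\circ f_\theta$. The natural extensions of $F_\theta$ and $f_\theta$ are thus conjugate, and Theorem~\ref{T.realization} holds with $F_\theta$ in place of $f_\theta$.

\begin{proof}[Proof of Theorem~\ref{T.complexity}]
Both sets are analytic by Lemma~\ref{L.analytic}. Apply Proposition~\ref{P.tree} with $B=\infty$ for (i), and with $B=6$ for (ii). In each case the weights $\theta_T$ are admissible, and $T\mapsto F_{\theta_T}$ is continuous.

If $T$ is ill-founded, then $w_\infty\le1/2$, and so $\hsex(F_{\theta_T})\le6$. If $T$ is well-founded, then $\hsex(F_{\theta_T})\ge1+B$, which is $\infty$ in case (i) and $7$ in case (ii). The set of ill-founded trees is therefore a continuous preimage of each of the two sets.

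It follows that $\hsex$ is not Borel on $C^r(M)$ for finite $r$. On $C^\infty(M)$ it equals $\htop$ by \cite{Buzzi,BFF}, and $\htop$ is Borel by its definition through separated sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.orders}]
For $\alpha=0$ take the identity map. Otherwise write $\alpha=1+\beta$. Proposition~\ref{P.order} provides a terminating weight $\theta$ of height at most $1$ and order $\beta$. Then $w_\infty\le1$, and Theorem~\ref{T.realization} gives $\hsex(F_\theta)<\infty$ and $\alpha_0(F_\theta)=1+\beta=\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M.~Boyle and T.~Downarowicz, \emph{The entropy theory of symbolic extensions}, Invent. Math. \textbf{156} (2004), 119--161.

\bibitem{BFF} M.~Boyle, D.~Fiebig and U.~Fiebig, \emph{Residual entropy, conditional entropy and subshift covers}, Forum Math. \textbf{14} (2002), 713--757.

\bibitem{Burguet} D.~Burguet, \emph{Examples of $C^r$ interval map with large symbolic extension entropy}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 873--899.

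\bibitem{BM} D.~Burguet and K.~McGoff, \emph{Orders of accumulation of entropy}, Fund. Math. \textbf{216} (2012), 1--53.

\bibitem{Buzzi} J.~Buzzi, \emph{Intrinsic ergodicity of smooth interval maps}, Israel J. Math. \textbf{100} (1997), 125--161.

\bibitem{DG} U.~B. Darji and F.~Garc\'ia-Ramos, \emph{Local entropy theory and descriptive complexity}, arXiv:2107.09263.

\bibitem{Dstructure} T.~Downarowicz, \emph{Entropy structure}, J. Anal. Math. \textbf{96} (2005), 57--116.

\bibitem{Dbook} T.~Downarowicz, \emph{Entropy in Dynamical Systems}, Cambridge University Press, 2011.

\bibitem{DM} T.~Downarowicz and A.~Maass, \emph{Smooth interval maps have symbolic extensions: the antarctic theorem}, Invent. Math. \textbf{176} (2009), 617--636.

\bibitem{DN} T.~Downarowicz and S.~Newhouse, \emph{Symbolic extensions and smooth dynamical systems}, Invent. Math. \textbf{160} (2005), 453--499.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

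\bibitem{McGoff} K.~McGoff, \emph{Orders of accumulation of entropy on manifolds}, J. Anal. Math. \textbf{114} (2011), 157--206.

\bibitem{Mis} M.~Misiurewicz, \emph{Diffeomorphism without any measure with maximal entropy}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{21} (1973), 903--910.

\bibitem{Westrick} L.~Westrick, \emph{Topological completely positive entropy is no simpler in $\Z^2$-SFTs}, arXiv:1904.11444.

\end{thebibliography}

\end{document}
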